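\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Qb}{\overline{\mathbb{Q}}_p}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\fsl}{\mathfrak{sl}}

\begin{document}
\title{Differential independence of $p$-adic $L$-functions of positive slope over the Iwasawa algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
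\maketitle

\begin{abstract}
We prove the analogue of the theorem of Hilbert and Ostrowski for the $p$-adic $L$-functions of positive slope attached to newforms of level prime to $p$ with distinct Hecke roots at $p$. These functions satisfy no algebraic differential equation, even with coefficients in the Iwasawa algebra. The main result is a necessary and sufficient condition for the differential independence of the functions attached to finitely many newforms, and of their translates. The proof compares logarithmic growth with Frobenius slopes in order to compute a Galois group for twisting by roots of unity. As an application, two such functions with different local data at $p$ have only a density zero set of zeros in common.
\end{abstract}

\tableofcontents

\section*{Introduction}

H\"older proved that the gamma function satisfies no algebraic differential equation, and Hilbert observed that the same holds for the Riemann zeta function. Ostrowski (\cite{Ost}) extended this to a large class of Dirichlet series and to differential-difference equations. Voronin (\cite{Vor}) proved that inequivalent Dirichlet $L$-functions are even differentially independent. These proofs rely on the gamma factor, the Dirichlet series, or the Euler product.

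A $p$-adic $L$-function has none of the three, and one may ask whether the same statements hold for it. We settle this problem for the unbounded $p$-adic $L$-functions of modular forms at a good prime, under the usual assumption that the two Hecke roots are distinct.

We fix notation. Let $p$ be a prime, $v$ the valuation of $\Qb$ with $v(p)=1$, and $\DD=\{z\in\Qb;|z-1|<1\}$. Let $\cH$ be the ring of analytic functions on $\DD$ defined over some finite extension of $\mathbb{Q}_p$, and $\cM$ its fraction field. Let $\cH_h\subset\cH$ be the space of functions of logarithmic growth $h$ (Definition \ref{dfn:growth}). Thus $\Lambda=\cH_0$ is the Iwasawa algebra, with coefficients extended to $\Qb$. Let $\cQ$ be the fraction field of $\Lambda$. The group $\mu$ of $p$-power roots of unity acts on $\DD$ by multiplication. We put
\[
\cC=\cM^{\mu},\qquad \cK=\cQ\cdot\cC\subset\cM,\qquad \partial=z\frac{d}{dz}.
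\]
The field $\cK$ will be our field of coefficients. It contains $z$ and $\log z$. It also contains all Kubota--Leopoldt $p$-adic $L$-functions and all bounded $p$-adic $L$-functions on $\DD$, with their derivatives and translates. A family in $\cM$ is {\it differentially independent} over $\cK$ if its members and all their derivatives are algebraically independent over $\cK$.

Let $f$ be a newform of weight $k\ge 2$, level prime to $p$, and character $\psi$. We fix an embedding $\overline{\mathbb{Q}}\subset\Qb$. Let $\alpha,\beta$ be the roots of $X^2-a_p(f)X+\psi(p)p^{k-1}$, with $v(\alpha)\le v(\beta)$. We always assume $\alpha\neq\beta$. This is a theorem for $k=2$, and it is expected in general (\cite{CE}).

Put $(u,\delta)=(1+p,1)$ if $p$ is odd, and $(u,\delta)=(5,2)$ if $p=2$. Evaluation at $u$ identifies each connected component, or {\it branch}, of the space of characters of $\mathbb{Z}_p^{\times}$ with $\DD$. Fix a branch. For a root $\gamma$ with $v(\gamma)<k-1$, Amice--V\'elu and Vi\v{s}ik (\cite{AV,Vis,MTT}) construct $L_{f,\gamma}\in\cH_{v(\gamma)}$ such that
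\begin{equation}\label{eq:interp}
L_{f,\gamma}(u^j\zeta)=\gamma^{-n-\delta}\,\lambda_f(j,\zeta)
\end{equation}
for $0\le j\le k-2$ and $\zeta\in\mu$ of order $p^n>1$. Here $\lambda_f(j,\zeta)$ does not depend on $\gamma$, and is a non-zero multiple of the value at $j+1$ of the corresponding twist of the complex $L$-function of $f$.

If $v(\beta)=k-1$, that is, if $f$ is ordinary, we let $L_{f,\beta}$ be any element of $\cH_{k-1}$ satisfying (\ref{eq:interp}). An example is the critical slope $L$-function of \cite{PS}, when the critical stabilization of $f$ is not in the image of $\theta^{k-1}$.

\begin{theorem}\label{thm:A}
Let $f_1,\dots,f_r$ be newforms as above, not necessarily distinct, each with a choice of branch. Let $c_1,\dots,c_r\in\DD$, and put
\[
B_i=\{j\log u-\log c_i;\ 0\le j\le k_i-2\}\subset\Qb.
\]
Consider the family consisting of $L_{f_i,\beta_i}(c_iz)$ for all $i$, and of $L_{f_i,\alpha_i}(c_iz)$ for those $i$ with $0<v(a_p(f_i))<\infty$. This family is differentially independent over $\cK$ if and only if the following two conditions hold.
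\begin{enumerate}
\item[(a)] The pairs $(B_i,\ a_p(f_i)^2/\psi_i(p))$ are pairwise distinct.
\item[(b)] The indicator functions of those $B_i$ with $a_p(f_i)=0$ are linearly independent.
\end{enumerate}
\end{theorem}

The functions left out of the family have to be left out. If $f$ is ordinary, then $L_{f,\alpha}\in\cK$. If $a_p(f)=0$, then $L_{f,\alpha}^2-L_{f,\beta}^2\in\cK$, and either root may be called $\beta$. Given (a), condition (b) holds whenever the forms with $a_p=0$ have the same weight, or the $c_i$ are equal. For $r=1$ both conditions are automatic. Hence {\it no $L_{f,\gamma}$ with $v(\gamma)>0$ satisfies an algebraic differential equation over $\cK$.}

The closest earlier work concerns linear relations. Perrin-Riou (\cite{PR}) studied the modules of functions defined by growth and interpolation conditions, and their determinants. Pollack (\cite{Pol}) expressed $L_{f,\alpha},L_{f,\beta}$ through two bounded functions when $a_p(f)=0$. This was extended by Sprung (\cite{Spr}) and by Lei, Loeffler, and Zerbes (\cite{LLZ}). Lemma \ref{lem:det} and the case $\rho=-1$ of Lemma \ref{lem:special} below belong in substance to these works. For Kubota--Leopoldt functions there are irrationality and linear independence results modulo $p$ (\cite{Ang,AR}). We know of no earlier result on differential equations for $p$-adic $L$-functions of positive slope.

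Our use of Galois groups follows the pattern of Hardouin and Singer (\cite{HS}), which goes back to Kolchin (\cite{Kol}) and Cassidy (\cite{Cas}). We prove what we need, since our operators form the group $\mu$ and our constants are not algebraically closed. We do not treat primes dividing the level. The method also says nothing on relations among bounded functions, since they lie in $\cK$.

\subsection*{Structure of part I}

Part I contains the proof of Theorem \ref{thm:A}, and part II contains applications.

In \S \ref{sec:zeros}, we bound the density of the zeros of a function along $\mu$-orbits by its logarithmic growth.

In \S \ref{sec:Galois}, we construct the Galois group for the action of $\mu$.

In \S \ref{sec:pairs}, we define admissible pairs, which isolate the properties of $(L_{f,\alpha},L_{f,\beta})$ that we use, and state the Main Theorem for them.

In \S \ref{sec:generic}, we compute the Galois groups in the non-abelian case.

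In \S \ref{sec:proof}, we prove the Main Theorem and deduce Theorem \ref{thm:A}.

\subsection*{Strategy of proof}

We outline the case of one form $f$ with $0<v(a_p(f))<\infty$. Let $F$ be the column vector with entries $\alpha^{\delta}L_{f,\alpha}$ and $\beta^{\delta}L_{f,\beta}$.

Step 1 (a substitute for $\Gamma(s+1)=s\Gamma(s)$): Multiplication by a fixed root of unity changes the order of only finitely many elements of $\mu$. By (\ref{eq:interp}), the determinant of two twists of $F$ therefore has as many zeros as its growth allows. It follows that the twists $F(\zeta z)$ span a plane over $\cQ$. This gives a system of difference equations, and a Galois group in $\PGL_2$.

Step 2 (growth against slopes): If this group is not $\PGL_2$, then some symmetric power of the plane contains a stable line. A generator of the line has more zeros than the slopes $v(\alpha),v(\beta)$ permit (Proposition \ref{prop:key}).

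Step 3 (derivatives): A relation involving first derivatives yields a $\mu$-invariant connection. Its residue at a root of unity of order $p^n$ determines $(\alpha/\beta)^n$, which contradicts the invariance (Proposition \ref{prop:first}). Higher derivatives are then handled by taking Lie brackets.

\subsection*{Structure of part II}

In \S \ref{sec:Ost}, we deduce the statement in the form given by Ostrowski.

\begin{theorem}\label{thm:B}
Let $\gamma\in\{\alpha,\beta\}$ with $v(\gamma)>0$, and put $L_p(s)=L_{f,\gamma}(u^s)$ for $s\in\mathbb{Z}_p$. Let $s_1,\dots,s_r\in\mathbb{Z}_p$ be distinct. Then the functions $L_p^{(j)}(s+s_i)$, for $1\le i\le r$ and $j\ge 0$, are algebraically independent over $\mathbb{C}_p(s)$.
\end{theorem}

Distinct primitive complex $L$-functions are expected to have few common zeros (see \cite{BP}). For the two $p$-adic $L$-functions of a single supersingular elliptic curve, the question of common zeros was raised by Greenberg and studied in \cite{Spr2}. In \S \ref{sec:common}, we treat two different forms. Let $N(r,D)$ be the counting function of a divisor $D$ (Definition \ref{dfn:growth}); the limit $r\to 0$ corresponds to the boundary of $\DD$.

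\begin{theorem}\label{thm:C}
Let $(f_1,c_1),(f_2,c_2)$ satisfy condition (a). For $i=1,2$, let $\gamma_i$ be a Hecke root of $f_i$ with $v(\gamma_i)>0$, and let $D_i$ be the divisor of $L_{f_i,\gamma_i}(c_iz)$. Then, as $r\to 0$,
\[
N(r,\min(D_1,D_2))=o(\log(1/r)),
\]
whereas $N(r,D_i)=v(\gamma_i)\log(1/r)+O(1)$.
\end{theorem}

\subsection*{Notation and terminology}

\begin{enumerate}
\item[(1)] We normalize $|p|=p^{-1}$. {\it Almost all} means all but finitely many.
\item[(2)] For $c\in\DD$, put $(\tau_cF)(z)=F(cz)$. The operators $\tau_c$ and $\partial$ commute, and preserve $\cQ$, $\cC$, and $\cK$.
\item[(3)] The map $\log:\DD\to\Qb$ is surjective, and its fibers $\DD_b=\log^{-1}(b)$ are the $\mu$-orbits. Choose $\tilde b\in\DD_b$. The {\it level} $n(a)$ of $a\in\DD_b$ is defined by the condition that $a/\tilde b$ has order $p^{n(a)}$. For fixed $\zeta\in\mu$, we have $n(\zeta a)=n(a)$ for almost all $a\in\DD_b$. In particular, the choice of $\tilde b$ affects only finitely many points. For $B\subset\Qb$, put $\DD_B=\cup_{b\in B}\DD_b$.
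\item[(4)] The {\it expansion} of $F\in\cM$ at $a\in\DD$ is $F(ae^x)\in\Qb(\!(x)\!)$. It turns $\partial$ into $d/dx$. We put $\cO=\Qb[\![x]\!]$. An element of $\cC$ has the same expansion at all points of an orbit.
\item[(5)] For $m\ge0$, put $J_mF=\sum_{j=0}^m(\partial^jF)x^j/j!\in\cM[x]/(x^{m+1})$. The map $J_m$ is a ring homomorphism commuting with $\mu$.
\end{enumerate}

\part{Differential independence}

\section{Zeros and logarithmic growth}\label{sec:zeros}

In this section, we prove the analytic estimate on which the rest of the paper is based.

\begin{dfn}\label{dfn:growth}
For $F=\sum_ia_i(z-1)^i\in\cH$ and $r>0$, put $|F|_r=\max_i|a_i|e^{-ri}$. For $h\ge0$, let $\cH_h$ be the space of $F$ with $|F|_r=O(r^{-h})$ as $r\to0$. For $a\in\DD\setminus\{1\}$, put $w(a)=-\log|a-1|$. The {\it counting function} of an effective divisor $D$ on $\DD$ is
\[
N(r,D)=\sum_{a\neq1}D(a)\max\{w(a)-r,0\}.
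\]
\end{dfn}

We recall some consequences of the theory of Newton polygons (\cite{Laz}). For $0\neq F\in\cH$, we have Jensen's formula
\begin{equation}\label{eq:Jensen}
\log|F|_r=N(r,\dv F)+O(1)\quad(r\to0).
\end{equation}
A non-zero element of $\cM$ belongs to $\cQ$ if and only if it has finitely many zeros and poles. We have $\cH_h\cH_{h'}\subset\cH_{h+h'}$. Finally, $|\tau_cF|_r=|F|_r$ for small $r$, so $\tau_c$ preserves $\cH_h$.

\begin{lem}\label{lem:zeros}
Let $B\subset\Qb$ be finite. For $b\in B$, let $(m_{b,n})_{n\ge0}$ be an eventually periodic sequence of non-negative integers, with mean value $m_b$. Let $0\neq F\in\cH_h$. Assume that $\ord_aF\ge m_{b,n(a)}$ for every $b\in B$ and almost all $a\in\DD_b$.
\begin{enumerate}
\item[(i)] We have $\sum_bm_b\le h$.
\item[(ii)] If $\sum_bm_b=h$, then $\ord_aF=m_{b,n(a)}$ for almost all $a\in\DD_b$, and $F$ has finitely many zeros outside $\DD_B$.
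\end{enumerate}
\end{lem}
\begin{proof}
After replacing finitely many $m_{b,n}$ by $0$, we may assume that the inequality holds for all $a$. Let $D$ be the divisor supported on $\DD_B$ with $D(a)=m_{b,n(a)}$. Then $D'=\dv F-D$ is effective.

For large $n$, the orbit $\DD_b$ has $d_n=p^{n-1}(p-1)$ points of level $n$, and each has $w(a)=(\log p)/d_n$. Their total contribution to $N(r,D)$ is $m_{b,n}\max\{\log p-rd_n,0\}$. The maximum is non-zero for $n\le\log(1/r)/\log p+O(1)$, and the sum of $rd_n$ over this range is $O(1)$. Hence
\[
N(r,D)=\Big(\sum_bm_b\Big)\log(1/r)+O(1),
\]
and (i) follows from (\ref{eq:Jensen}).

In case (ii), we obtain $N(r,D')=O(1)$, that is, $\sum_{a\neq1}D'(a)w(a)<\infty$. Let $E/\mathbb{Q}_p$ be a finite extension containing the $\tilde b$ and the coefficients of $F$, and let $\varpi$ be a uniformizer of $E$. The divisor $D'$ is stable under $\mathrm{Gal}(\Qb/E)$. The norm to $E$ of $a-1$ lies in $\varpi\cO_E$, so each Galois orbit in the support contributes at least $-\log|\varpi|$ to the sum. Hence $D'$ is finite.
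\end{proof}

\section{Galois groups for twisting by roots of unity}\label{sec:Galois}

In this section, we adapt the torsor theorem of Picard--Vessiot theory (cf. \cite[Chapter 1]{vdPS}) to the action of $\mu$. We then explain how to pass from $\cK$ to the smaller field $\cQ$.

\begin{lem}\label{lem:Galois}
Let $G$ be a linear algebraic group over $\cC$. Let $Y\in G(\cM)$ satisfy $Y^{-1}\tau_{\zeta}Y\in G(\cK)$ for all $\zeta\in\mu$, and let $X\subset G_{\cK}$ be the Zariski closure of $Y$ over $\cK$. Then $X_{\cM}=H_{\cM}Y$ for a closed subgroup $H\subset G$ defined over $\cC$. Moreover:
\begin{enumerate}
\item[(i)] The transcendence degree of $\cK(Y)/\cK$ is $\dim H$.
\item[(ii)] If $\phi:G\to Z$ is a morphism of $\cC$-varieties with $\phi(hg)=\phi(g)$ for $h\in H$, then $\phi(Y)\in Z(\cK)$.
\item[(iii)] If $\pi:G\to G'$ is a homomorphism over $\cC$, then the group attached to $\pi(Y)$ is $\pi(H)$.
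\end{enumerate}
\end{lem}

We call $H$ the {\it Galois group} of $Y$.

\begin{proof}
Put $c_{\zeta}=Y^{-1}\tau_{\zeta}Y$. Applying $\tau_{\zeta}$ to the equations of $X$ gives the closure of $\tau_{\zeta}Y$, which is $Xc_{\zeta}$. Hence the ideal of $X_{\cM}Y^{-1}$ in $\cM\otimes_{\cC}\cC[G]$ is $\mu$-stable. A $\mu$-stable subspace of $\cM^N$ has a basis in $\cC^N$, by the uniqueness of the reduced echelon form. Therefore $X_{\cM}Y^{-1}=H_{\cM}$ for a closed subscheme $H\subset G$ over $\cC$. It contains $1$, and it is reduced since we are in characteristic zero.

The group $\mu$ has no proper subgroup of finite index, so $\cC$ is algebraically closed in $\cM$. Put $\cK'=\cK\otimes_{\cC}\overline{\cC}$. Then $\cM\otimes_{\cK}\cK'=\cM\otimes_{\cC}\overline{\cC}$ is a field, so $Y$ is also a generic point of $X$ over $\cK'$. For $h\in H(\overline{\cC})$, we have $hY\in X$. Hence $hX\subset X$, that is, $hH\subset H$. A closed submonoid of an algebraic group is a subgroup, which proves the first assertion.

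Parts (i) and (iii) follow at once. In (ii), the morphism $\phi$ is constant on $X_{\cM}$. Hence the scheme-theoretic image of $X$ becomes a single rational point over $\cM$, and so it is a rational point over $\cK$.
\end{proof}

\begin{lem}[Specialization]\label{lem:spec}
Any finite subset of $\cK$ lies in a $\mu$-stable $\cQ$-subalgebra $R$ admitting a $\mu$-equivariant $\cQ$-algebra homomorphism $R\to\cQ$. Such a homomorphism sends $R\cap\cC$ into $\Qb$. It can be chosen not to vanish on finitely many given non-zero elements.
\end{lem}
\begin{proof}
An invariant element of $\cQ$ takes some value infinitely often, so $\cQ^{\mu}=\Qb$. This gives the second assertion.

It also shows that $\cQ$ and $\cC$ are linearly disjoint over $\Qb$. Indeed, suppose that $e_i\in\cC$ are linearly independent over $\Qb$, and take a shortest relation $\sum_iq_ie_i=0$ with $q_i\in\cQ$ and $q_1=1$. Applying $\tau_{\zeta}-1$ shows that every $q_i$ is invariant, which is a contradiction.

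The given elements thus lie in $(\cQ\otimes A)[1/d]$, for a finitely generated $\Qb$-subalgebra $A\subset\cC$ and some $0\neq d\in\cQ\otimes A$. By the Nullstellensatz, there is a homomorphism $A\to\Qb$ such that the induced equivariant map $\cQ\otimes A\to\cQ$ does not vanish on $d$. It then vanishes on no $\tau_{\zeta}d$. We take for $R$ the localization at all the $\tau_{\zeta}d$. For the last assertion, add the inverses of the given elements to the finite set.
\end{proof}

\section{Admissible pairs and Main Theorem}\label{sec:pairs}

In this section, we define admissible pairs, find the difference equations that they satisfy, and state the Main Theorem.

\subsection{Definition}

\begin{dfn}\label{dfn:pair}
Let $B\subset\Qb$ be a non-empty finite set, and let $\rho\in\Qb\setminus\{0,1\}$ satisfy $-\#B\le v(\rho)\le0$. Put
\[
h_1=\frac{\#B+v(\rho)}{2},\qquad h_2=\frac{\#B-v(\rho)}{2},\qquad \ell_B=\prod_{b\in B}(\log z-b)\in\cC.
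\]
An {\it admissible pair of type $(B,\rho)$} is a column vector $F={}^t(F_1,F_2)$ with $F_1\in\cH_{h_1}$ and $F_2\in\cH_{h_2}$, such that
\[
F_2(a)=\rho^{n(a)}F_1(a)\neq0\quad\text{for almost all }a\in\DD_B.
\]
We call $F$ {\it ordinary} if $h_1=0$, {\it signed} if $\rho=-1$, and {\it generic} otherwise. We put $e_n={}^t(1,\rho^n)$.
\end{dfn}

The function $\ell_B$ has a simple zero at each point of $\DD_B$, and no other zero. For $\zeta\in\mu$, the pair $\tau_{\zeta}F$ is admissible of the same type as $F$.

\begin{lem}\label{lem:det}
If $F,F'$ are admissible of type $(B,\rho)$, then $\det(F,F')\in\ell_B\cQ$.
\end{lem}
\begin{proof}
The determinant lies in $\cH_{\#B}$, and vanishes at almost all points of $\DD_B$. If it is non-zero, then its quotient by $\ell_B$ has finitely many zeros and poles by Lemma \ref{lem:zeros} (ii).
\end{proof}

Since $\rho\neq1$, the function $F_2/F_1$ is not $\mu$-invariant. Hence we can choose $\eta\in\mu$ such that the matrix
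\[
M=(F,\tau_{\eta}F)
\]
is invertible over $\cM$. We call $M$ a {\it fundamental matrix} of $F$. By Lemma \ref{lem:det} and Cramer's rule,
\begin{equation}\label{eq:cocycle}
\det M\in\ell_B\cQ^{\times},\qquad c_{\zeta}:=M^{-1}\tau_{\zeta}M\in\GL_2(\cQ)\quad(\zeta\in\mu).
\end{equation}

\begin{lem}\label{lem:local}
For almost all $a\in\DD$, we have
\[
M(ae^x)\cO^2=
\begin{cases}
\cO e_{n(a)}+x\cO^2&\text{if }a\in\DD_B,\\
\cO^2&\text{if }a\notin\DD_B.
\end{cases}
\]
\end{lem}
\begin{proof}
The left side is contained in the right side by admissibility. Both have the same colength in $\cO^2$ by (\ref{eq:cocycle}).
\end{proof}

\subsection{Ordinary and signed pairs}

These pairs are governed by a single function $y$ with additive difference equations.

\begin{dfn}\label{dfn:y}
If $F$ is ordinary, put
\[
y=\frac{F_2}{\ell_BF_1},\qquad R(b)=\prod_{b'\in B\setminus\{b\}}(b-b')^{-1}\quad(b\in B).
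\]
If $F$ is signed, then $F_{\pm}=F_1\pm F_2$ are non-zero, and we put
\[
y=\frac{\partial F_-}{F_-}-\frac{\partial F_+}{F_+},\qquad R(b)=1\quad(b\in B).
\]
In both cases, we extend $R$ by zero to a function on $\Qb$.
\end{dfn}

\begin{lem}\label{lem:special}
Let $F$ be ordinary or signed.
\begin{enumerate}
\item[(i)] We have $\tau_{\zeta}y-y\in\cQ$ for all $\zeta\in\mu$.
\item[(ii)] For every $b\in\Qb$ and almost all $a\in\DD_b$, we have $y(ae^x)\in R(b)\rho^{n(a)}x^{-1}+\cO$.
\item[(iii)] Let $F$ be signed. Up to a finite divisor, $\dv F_+$ (resp. $\dv F_-$) is the sum of the points of $\DD_B$ of odd (resp. even) level. In particular, $F_1^2-F_2^2\in\ell_B\cQ^{\times}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $F$ be ordinary. Then $0\neq F_1\in\Lambda$, and
\[
\tau_{\zeta}y-y=\frac{\det(F,\tau_{\zeta}F)}{\ell_B\,F_1\,\tau_{\zeta}F_1}.
\]
Thus (i) follows from Lemma \ref{lem:det}. Part (ii) follows from the definition of admissibility.

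Let $F$ be signed. Then $F_{\pm}\in\cH_{\#B/2}$ vanish at almost all of the points named in (iii), so Lemma \ref{lem:zeros} (ii) gives (iii). This implies (ii). It also implies $\tau_{\zeta}F_{\pm}/F_{\pm}\in\cQ^{\times}$, and hence (i).
\end{proof}

\subsection{Main Theorem}

\begin{thm}[Main Theorem]\label{thm:main}
Let $F^{(1)},\dots,F^{(r)}$ be admissible pairs of types $(B_i,\rho_i)$. Let $M_i$ be a fundamental matrix of $F^{(i)}$. If $F^{(i)}$ is not generic, let $y_i,R_i$ be as in Definition \ref{dfn:y}. Assume the following.
\begin{enumerate}
\item[(A)] If $i\neq j$ and $F^{(i)},F^{(j)}$ are generic, then $B_i\neq B_j$ or $\rho_i\notin\{\rho_j,\rho_j^{-1}\}$.
\item[(B)] For each $\rho$, the functions $R_i$ of the non-generic pairs with $\rho_i=\rho$ are linearly independent over $\Qb$.
\end{enumerate}
For each generic pair, choose one row or one column of $M_i$. Then the chosen entries, together with the $y_i$ of the non-generic pairs, are differentially independent over $\cK$.
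\end{thm}

\section{The Galois groups of generic pairs}\label{sec:generic}

In this section, we prove the three statements to which the generic case reduces. We write $[M]$ for the image of a matrix in $\PGL_2$. Lemma \ref{lem:Galois} applies to $[M]$ and its jets by (\ref{eq:cocycle}).

\subsection{One pair}

\begin{prop}\label{prop:key}
If $F$ is generic, then the Galois group of $[M]$ is $\PGL_2$.
\end{prop}
\begin{proof}
Suppose that the group $H$ is smaller. Its identity component is then solvable, so $H$ has a finite orbit on $\mathbb{P}^1(\overline{\cC})$. The union of the conjugates of this orbit over $\cC$ defines a non-zero $q\in\Sym^m\cC^2$, with $m\ge1$, whose line is $H$-stable.

Apply Lemma \ref{lem:Galois} (ii) to the map $g\mapsto[g^{-1}q]$. We obtain $0\neq P\in\Sym^m\cK^2$ with $MP$ proportional to $q$. Since $q$ is invariant,
\begin{equation}\label{eq:line}
(c_{\zeta}\tau_{\zeta}P)\wedge P=0\quad(\zeta\in\mu).
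\end{equation}
By Lemma \ref{lem:spec}, the equations (\ref{eq:line}) have a non-zero solution over $\cQ$. We replace $P$ by this solution, and clear denominators so that $P\in\Sym^m\Lambda^2$. Put $\Phi=MP\neq0$. The coordinates of $\Phi$ lie in $\cH_{mh_2}$, and their ratios lie in $\cC$ by (\ref{eq:line}).

Fix $b\in B$. For $a\in\DD_b$, write
\[
\Phi(ae^x)=x^{\nu(a)}(\Phi_a+O(x)),\qquad 0\neq\Phi_a\in\Sym^m\Qb^2.
\]
Since the ratios of the coordinates lie in $\cC$, the binary form $\Phi_a$ is independent of $a\in\DD_b$ up to a scalar. Let $k_{b,n}$ be the multiplicity of $e_n$ as a linear factor of this form. Put $e'={}^t(0,1)$. By Lemma \ref{lem:local}, for almost all $a$,
\[
\Phi(ae^x)\in\bigoplus_{i=0}^m\cO\,x^i\,e_{n(a)}^{m-i}(e')^i.
\]
Only the terms with $i\le\nu(a)$ contribute to $\Phi_a$. Hence
\[
\nu(a)\ge m-k_{b,n(a)}.
\]
We apply Lemma \ref{lem:zeros} (i) to a non-zero coordinate of $\Phi$, with $m_{b,n}=m-k_{b,n}$.

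$\bullet$ The case that $\rho$ is not a root of unity

The $e_n$ are pairwise non-proportional, so $k_{b,n}=0$ for large $n$. We obtain $m\,\#B\le mh_2$. This is impossible, because $h_2=\#B-h_1$ and $h_1>0$.

$\bullet$ The case that $\rho$ has finite order $d$

We have $d\ge3$ and $h_2=\#B/2$. The sequence $k_{b,n}$ has period $d$, and its sum over a period is at most $m$. We obtain $m(1-1/d)\,\#B\le m\,\#B/2$, which is again impossible.
\end{proof}

\subsection{Two pairs}

\begin{prop}\label{prop:two}
Let $F,F'$ be generic of types $(B,\rho),(B',\rho')$, with fundamental matrices $M,M'$. If the Galois group of $([M],[M'])$ is not $\PGL_2\times\PGL_2$, then $B=B'$ and $\rho'\in\{\rho,\rho^{-1}\}$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:key} and Goursat's lemma, the group is the graph of an automorphism of $\PGL_2$ over $\cC$. This automorphism is the conjugation by some $g_0\in\GL_2(\cC)$. Apply Lemma \ref{lem:Galois} (ii) to $(g_1,g_2)\mapsto g_2^{-1}[g_0]g_1$. We find that $[M'^{-1}g_0M]=[W]$ for some $W\in\GL_2(\cK)$. Then
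\[
[c'_{\zeta}\,\tau_{\zeta}W]=[Wc_{\zeta}]\quad(\zeta\in\mu).
\]
By Lemma \ref{lem:spec}, these equations have a solution $W\in\GL_2(\cQ)$, which we use from now on. The class $[M'WM^{-1}]$ is then invariant, so it equals $[g]$ for some $g\in\GL_2(\cC)$.

Fix $b\in\Qb$, and let $g_b$ be the common expansion of $g$ at the points of $\DD_b$. It acts on the tree of homothety classes of $\cO$-lattices in $\Qb(\!(x)\!)^2$. Let $o$ be the class of $\cO^2$; its neighbors correspond to the lines in $\Qb^2$. For almost all $a\in\DD_b$, we have $W(ae^x)\in\GL_2(\cO)$. For these $a$, the element $g_b$ sends the class of $M(ae^x)\cO^2$ to that of $M'(ae^x)\cO^2$.

By Lemma \ref{lem:local}, the first class is almost always $o$ if $b\notin B$. If $b\in B$, it is almost always the neighbor given by $e_{n(a)}$, and so it takes at least two values infinitely often. The same holds for $M'$. Hence $B=B'$.

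Now take $b\in B$. Then $g_b$ sends two distinct neighbors of $o$ to two distinct neighbors of $o$, so it fixes $o$. It therefore induces a M\"obius transformation $\sigma$ over $\Qb$ with $\sigma(\rho^n)=(\rho')^n$ for all large $n$. The transformations $T\mapsto\sigma(\rho T)$ and $T\mapsto\rho'\sigma(T)$ agree at three or more points, because $\rho\neq\pm1$. Hence they are equal. Thus $\diag(1,\rho)$ and $\diag(1,\rho')$ are conjugate in $\PGL_2(\Qb)$, which gives $\rho'\in\{\rho,\rho^{-1}\}$.
\end{proof}

\subsection{The first derivative}

Let $G_m$ be the group of $m$-jets of $\PGL_2$, so that $G_m(A)=\PGL_2(A[x]/(x^{m+1}))$. It is connected, with Lie algebra $\fsl_2[x]/(x^{m+1})$. For a $2\times2$ matrix $X$, let $X^0$ denote its traceless part.

\begin{prop}\label{prop:first}
If $F$ is generic, then the Galois group of $[J_1M]$ is $G_1$.
\end{prop}
\begin{proof}
Put $A=(\partial M\cdot M^{-1})^0$, so that $[J_1M]=[(1+xA)M]$. The Galois group $H$ surjects onto $\PGL_2$ by Proposition \ref{prop:key}. The kernel is a $\PGL_2$-stable subspace of $\fsl_2$. Suppose that $H\neq G_1$. Then the kernel is zero. Since $\PGL_2$ is linearly reductive, we have $H^1(\PGL_2,\fsl_2)=0$. Hence $H=(1+xX)\PGL_2(1-xX)$ for some $X\in\fsl_2(\cC)$.

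For $g\in G_1$, put $\tilde g=(1-xX)g$. The map $g\mapsto\tilde g(0)^{-1}\tilde g$ is left $H$-invariant. By Lemma \ref{lem:Galois} (ii), the matrix $\Omega=M^{-1}(A-X)M$ lies in $\fsl_2(\cK)$. We have
\begin{equation}\label{eq:A}
\tau_{\zeta}A=A+M(\partial c_{\zeta}\cdot c_{\zeta}^{-1})^0M^{-1},
\end{equation}
and therefore
\begin{equation}\label{eq:Omega}
\tau_{\zeta}\Omega=c_{\zeta}^{-1}\Omega c_{\zeta}+(c_{\zeta}^{-1}\partial c_{\zeta})^0\quad(\zeta\in\mu).
\end{equation}
By Lemma \ref{lem:spec}, we may replace $\Omega$ by a solution of (\ref{eq:Omega}) in $\fsl_2(\cQ)$. By (\ref{eq:A}) and (\ref{eq:Omega}), the matrix $X'=A-M\Omega M^{-1}$ is then $\mu$-invariant.

Fix $b\in B$. At almost all $a\in\DD_b$, the matrix $\Omega$ is regular. Moreover, by Lemma \ref{lem:local}, the expansion of $M$ has the form $S\,\diag(1,x)\,U$, where $U\in\GL_2(\cO)$ and $S\in\GL_2(\Qb)$ has first column $e_{n(a)}$. Thus
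\[
S^{-1}(\partial M\cdot M^{-1}-M\Omega M^{-1})S=\diag(0,x^{-1})+\diag(1,x)\,V\,\diag(1,x^{-1}),
\]
where $V=\partial U\cdot U^{-1}-U\Omega U^{-1}$ is regular. The right side has residue $\left(\begin{smallmatrix}0&*\\0&1\end{smallmatrix}\right)$. Hence the residue of $X'$ at $a$ has eigenvalues $\pm1/2$, and its eigenline for $-1/2$ is spanned by $e_{n(a)}$. But this residue does not depend on $a\in\DD_b$. This contradicts $\rho\neq1$.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Theorem \ref{thm:A}}\label{sec:proof}

In this section, we combine the results of \S \ref{sec:generic} with an additive argument for the remaining pairs.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $I$ and $I'$ be the sets of indices of the generic and the non-generic pairs. Fix $m\ge1$, and put
\[
Y=([J_mM_i])_{i\in I}\in G_m^I(\cM),\qquad Y'=(\partial^jy_i)_{i\in I',\,0\le j\le m}\in\mathbb{G}_a^N(\cM),
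\]
where $N=(m+1)\#I'$. Lemma \ref{lem:Galois} applies to $Y'$ by Lemma \ref{lem:special} (i).

$\bullet$ The Galois group of $Y$ is $G_m^I$.

Put $\mathfrak{g}=\fsl_2^I$. Let $\mathfrak{h}_j\subset\mathfrak{g}[x]/(x^{j+1})$ be the Lie algebra of the Galois group of $([J_jM_i])_{i\in I}$. By Lemma \ref{lem:Galois} (iii), the truncation maps $\mathfrak{h}_{j+1}\to\mathfrak{h}_j$ are surjective.

A subgroup of a finite product of perfect groups that surjects onto every factor and every pair of factors is the whole product (\cite[Lemma 5.2.2]{Rib}). Hence $\mathfrak{h}_0=\mathfrak{g}$, by (A) and Propositions \ref{prop:key} and \ref{prop:two}.

The kernel of $\mathfrak{h}_1\to\mathfrak{g}$ is a $\mathfrak{g}$-submodule of $x\mathfrak{g}$, so it is a sum of some of the factors $x\,\fsl_2$. Suppose that the $i$-th factor is missing. Then the $i$-th projection $\mathfrak{h}_1\to\fsl_2[x]/(x^2)$ factors through $\mathfrak{g}$, and has semisimple image. This contradicts Proposition \ref{prop:first}. Hence $\mathfrak{h}_1=\mathfrak{g}[x]/(x^2)$.

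Therefore $\mathfrak{h}_m$ contains an element $xX+O(x^2)$ for every $X\in\mathfrak{g}$. Since $[\mathfrak{g},\mathfrak{g}]=\mathfrak{g}$, sums of iterated brackets give an element $x^jX+O(x^{j+1})$ for every $X$ and every $j\ge1$. Hence $\mathfrak{h}_m=\mathfrak{g}[x]/(x^{m+1})$.

$\bullet$ The Galois group of $Y'$ is $\mathbb{G}_a^N$.

Otherwise it lies in a hyperplane over $\cC$. By Lemma \ref{lem:Galois} (ii), we then have $\sum_{i,j}a_{ij}\partial^jy_i=g$ with $g\in\cK$ and $a_{ij}\in\cC$ not all zero. Hence
\[
\sum_{i,j}a_{ij}\partial^j(\tau_{\zeta}y_i-y_i)=\tau_{\zeta}g-g\quad(\zeta\in\mu).
\]
By Lemmas \ref{lem:special} (i) and \ref{lem:spec}, these equations also hold for some $g\in\cQ$ and some $a_{ij}\in\Qb$ not all zero. For this choice, $\sum_{i,j}a_{ij}\partial^jy_i-g$ lies in $\cC$.

Let $b\in\Qb$. By Lemma \ref{lem:special} (ii), the coefficient of $x^{-j-1}$ in the expansion of this function at almost every $a\in\DD_b$ is
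\[
(-1)^jj!\sum_ia_{ij}R_i(b)\rho_i^{n(a)}.
\]
This coefficient is independent of $a$, and no $\rho_i$ is equal to $1$. Distinct geometric progressions are linearly independent. Hence $\sum_{i:\rho_i=\rho}a_{ij}R_i(b)=0$ for all $\rho$, $j$, and $b$. This contradicts (B).

$\bullet$ Conclusion

The Galois group of $(Y,Y')$ surjects onto the perfect group $G_m^I$, so its derived group is $G_m^I\times\{0\}$. It also surjects onto $\mathbb{G}_a^N$. Hence it is the whole product, and $\cK(Y,Y')/\cK$ has transcendence degree $3(m+1)\#I+N$.

For $i\in I$, let $V_i$ be the variety of $m$-jets of $2\times2$ matrices with determinant $J_m(\det M_i)$. It is defined over $\cK$ by (\ref{eq:cocycle}). It is a translate of the group of $m$-jets of $\mathrm{SL}_2$, so it is geometrically irreducible of dimension $3(m+1)$. By comparing dimensions, $((J_mM_i)_{i\in I},Y')$ is a generic point of $\prod_{i\in I}V_i\times\mathbb{A}^N$ over $\cK$.

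The projection of $V_i$ to any one row or column is dominant, since a row or column whose first entry is a unit can be completed to a point of $V_i$. As $m$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For each $j$, we have $\lambda_f(j,\zeta)\neq0$ for almost all $\zeta$. This is due to Rohrlich (\cite{Roh}) at the center of symmetry. At the other critical points, it follows from the non-vanishing theorem of Jacquet and Shalika and the functional equation; see \cite[Theorem 13.5]{Kat} for both results. Since $v(\alpha_i)+v(\beta_i)=k_i-1=\#B_i$, formula (\ref{eq:interp}) shows that
\begin{equation}\label{eq:F}
F^{(i)}={}^t\big(\alpha_i^{\delta}L_{f_i,\alpha_i}(c_iz),\ \beta_i^{\delta}L_{f_i,\beta_i}(c_iz)\big)
\end{equation}
is admissible of type $(B_i,\rho_i)$, where $\rho_i=\alpha_i/\beta_i$. It is ordinary if $v(a_p(f_i))=0$, signed if $a_p(f_i)=0$, and generic otherwise. We also have
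\[
\rho_i+2+\rho_i^{-1}=a_p(f_i)^2/(\psi_i(p)p^{\#B_i}).
\]

Assume (a) and (b). Then (A) holds by (a), and (B) holds for $\rho=-1$ by (b). Ordinary pairs with the same $\rho$ have the same weight. By (a), their functions $R_i$ are therefore distinct translates of one non-zero function of finite support. Such translates are linearly independent, because the group algebra of the torsion-free abelian group $(\Qb,+)$ is a domain. Hence (B) holds for all $\rho$.

We apply Theorem \ref{thm:main} with the first columns. For $i\in I'$, the function $y_i$ is algebraic over $\cK(F_2^{(i)},\partial F_2^{(i)})$, by its definition and Lemma \ref{lem:special} (iii). Replacing $y_i$ by $F_2^{(i)}$ therefore does not lower the differential transcendence degree. This proves the independence.

Conversely, suppose that (b) fails. Then the indicator functions of the $B_i$ of the signed pairs satisfy a non-trivial linear relation with integer coefficients $n_i$. By Lemma \ref{lem:special} (iii), we have $\prod_i(F_+^{(i)})^{n_i}\in\cQ^{\times}$ and $F_2^{(i)}\in\cK(F_+^{(i)})$. Hence these $F_2^{(i)}$ are algebraically dependent over $\cK$.

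Finally, suppose that (b) holds and that (a) fails for $i\neq j$. Then $F^{(i)},F^{(j)}$ are both generic or both ordinary. They have the same type, possibly after exchanging the coordinates of $F^{(j)}$ when $v(\rho_j)=0$. By Lemma \ref{lem:det}, we have $\det(F^{(i)},F^{(j)})\in\cK$. This is a non-trivial relation among the members of the family.
\end{proof}

\part{Applications}

\section{Differential-difference equations}\label{sec:Ost}

In this section, we pass from the variable $z$ to the variable $s$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
We apply Theorem \ref{thm:A} with $f_i=f$ and $c_i=u^{s_i}$. If $a_p(f)=0$, we label the roots so that $\gamma=\beta$. The $B_i$ are distinct translates of one finite set. Hence (a) holds, and (b) holds by the group algebra argument above. Thus $\log z$ and the functions $\partial^jL_{f,\gamma}(c_iz)$ are algebraically independent over $\Qb$.

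All these functions are defined over one finite extension of $\mathbb{Q}_p$. A linear relation among their monomials is a system of linear equations over that field. Hence they remain algebraically independent over $\mathbb{C}_p$.

Under $z=u^s$, we have $\log z=s\log u$ and $d/ds=(\log u)\partial$. An analytic function on the disc that vanishes on $u^{\mathbb{Z}_p}$ is zero. The assertion follows.
\end{proof}

\section{Common zeros}\label{sec:common}

In this section, we prove Theorem \ref{thm:C}. We construct a function of logarithmic growth $O(d)$ that vanishes on $d^2$ twists of the common zeros. The Main Theorem guarantees that this function is not zero.

Let $F,F'$ be the admissible pairs (\ref{eq:F}) attached to $(f_1,c_1),(f_2,c_2)$, and let $(B,\rho)$ be the type of $F$. Condition (b) is automatic for two forms satisfying (a), so Theorem \ref{thm:main} applies to $F,F'$. Let $L,L'$ be their coordinates corresponding to $\gamma_1,\gamma_2$, and put $h=v(\gamma_1)$, $h'=v(\gamma_2)$. The corresponding rows of the fundamental matrices $M,M'$ are $(L,\tau_{\eta}L)$ and $(L',\tau_{\eta'}L')$.

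\begin{lem}\label{lem:ratio}
The functions $\xi=\tau_{\eta}L/L$ and $\xi'=\tau_{\eta'}L'/L'$ are algebraically independent over $\cK$.
\end{lem}
\begin{proof}
We claim that $y\in\cK(\xi,\partial\xi)$ if $F$ is not generic.

If $F$ is ordinary, then $L=F_2=\ell_BF_1y$, and
\[
\xi=\frac{\tau_{\eta}F_1}{F_1}\Big(1+\frac{\tau_{\eta}y-y}{y}\Big).
\]
Here $\tau_{\eta}y-y\in\cQ$ is non-zero, since $\det M\neq0$. Hence $y\in\cQ(\xi)$.

If $F$ is signed, put $\phi=F_-/F_+$ and $q_{\pm}=\tau_{\eta}F_{\pm}/F_{\pm}\in\cQ$. Then $\xi=(q_+\pm q_-\phi)/(1\pm\phi)$, where the sign depends on the coordinate $L$. We have $q_+\neq q_-$, since $\det M\neq0$. Hence $\phi\in\cQ(\xi)$, and the claim follows from $y=\partial\phi/\phi$.

The same claim holds for $F'$. By Theorem \ref{thm:main}, applied with the above rows, the differential field generated by $\xi,\xi'$ has differential transcendence degree $2$ over $\cK$.
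\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
For small $r$, we have $|\det M|_r\le|F_1|_r|F_2|_r$. By (\ref{eq:cocycle}), the left side has exact order $r^{-h_1-h_2}$. Hence $|F_1|_r$ and $|F_2|_r$ have exact orders $r^{-h_1}$ and $r^{-h_2}$. The same applies to $F'$, and the formula for $N(r,D_i)$ follows from (\ref{eq:Jensen}).

Put $D=\min(D_1,D_2)$, and fix an integer $d\ge1$. The stabilizer of $F_2/F_1$ in $\mu$ is a proper subgroup, so it is finite. Choose $\zeta_1,\dots,\zeta_{d^2}\in\mu$ in distinct cosets of it. Define divisors $D^{(l)}$ by $D^{(l)}(a)=D(\zeta_la)$.

We first show that for $l\neq l'$, the supports of $D^{(l)}$ and $D^{(l')}$ have finite intersection. The determinant $\det(\tau_{\zeta_l}F,\tau_{\zeta_{l'}}F)$ is a non-zero element of $\ell_B\cQ$, and it vanishes on this intersection. Hence almost all points of the intersection lie in $\DD_B$. But $L$ has only finitely many zeros in $\DD_B$, by admissibility.

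By (\ref{eq:cocycle}), there are non-zero linear forms $\kappa_l,\kappa'_l$ over $\cQ$ such that
\[
\tau_{\zeta_l}L=\kappa_l(L,\tau_{\eta}L),\qquad\tau_{\zeta_l}L'=\kappa'_l(L',\tau_{\eta'}L').
\]
Since $(d+1)^2>d^2$, there is a non-zero form $P$ of bidegree $(d,d)$ on $\mathbb{P}^1\times\mathbb{P}^1$ that vanishes at each point $\kappa_l=\kappa'_l=0$. We may take its coefficients in $\Lambda$. Put
\[
\Psi=P(L,\tau_{\eta}L;\,L',\tau_{\eta'}L')\in\cH_{d(h+h')}.
\]
By Lemma \ref{lem:ratio}, we have $\Psi\neq0$.

For each $l$, the form $P$ lies in the ideal $(\kappa_l,\kappa'_l)$ over $\cQ$. Elements of $\cQ$ have finitely many poles, so $\ord_a\Psi\ge D^{(l)}(a)$ for almost all $a$. Since the supports are disjoint up to a finite set, we obtain $\ord_a\Psi\ge\sum_lD^{(l)}(a)$ for almost all $a$.

We have $w(\zeta_la)=w(a)$ for $a$ near the boundary, so $N(r,D^{(l)})=N(r,D)+O(1)$. By (\ref{eq:Jensen}),
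\[
d^2N(r,D)\le d(h+h')\log(1/r)+O_d(1).
\]
Hence $\limsup_{r\to0}N(r,D)/\log(1/r)\le(h+h')/d$. Letting $d\to\infty$ completes the proof.
\end{proof}

\section{Appendix: List of notation}

\begin{itemize}
\item[] Introduction: $\DD,\cH,\cM,\Lambda,\cQ,\cC,\cK,\mu,\partial,L_{f,\gamma},\tau_c,\DD_b,n(\cdot),\cO,J_m$
\item[] \S \ref{sec:zeros}: $|\cdot|_r,\cH_h,w(\cdot),N(r,\cdot)$
\item[] \S \ref{sec:pairs}: $h_1,h_2,\ell_B,e_n,M,c_{\zeta},F_{\pm},y,R$
\item[] \S \ref{sec:generic}: $[\cdot],G_m,(\cdot)^0$
\end{itemize}

\end{document}
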